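\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\omt}{\tilde{\omega}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\mup}{\mu_{\liep}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tmup}{\tilde{\mu}_{\liep}}
\newcommand{\mutp}{\mu_{t,\liep}}

\begin{document}

\title{A nearest point argument for the gradient map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Biliotti, Ghigi and Heinzner showed that on a compact K\"ahler
  manifold the image of a closed invariant set under the gradient map
  is determined, up to translation, by the K\"ahler class. We give a
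  short elementary proof: along a segment of cohomologous K\"ahler
  forms, the squared distance from any given point to the image has
  derivative zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a compact Lie group whose complexification $U^\C$ acts
holomorphically on a compact connected K\"ahler manifold $(Z,\om)$.
Suppose that $\om$ is $U$-invariant and admits a momentum map $\mu$.
Consider a closed subgroup $G\subset U^\C$ which is \emph{compatible},
that is, $G=(G\cap U)\cdot\exp\liep$ with $\liep=\lieg\cap i\liu$.
The part of $\mu$ corresponding to $\liep$ is the \emph{gradient map}
$\mup:Z\to\liep$ (see Section \ref{background}). Our aim is a simple
proof of the main result of Biliotti, Ghigi and Heinzner
\cite[Theorem 1]{BGH}.

\begin{teo}\label{main}
  If $Y$ is a closed $G$-stable subset of $Z$, then replacing $\om$ by
  a cohomologous $U$-invariant K\"ahler form changes $\mup(Y)$ at most
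  by a translation.
\end{teo}

As in \cite{BGH}, the translation disappears once the momentum maps
are suitably normalized (Theorem \ref{precise}). Consequently the
semistable set and the whole Kirwan stratification are unchanged
(Corollary \ref{strata}).

The statement about the semistable set for $G=U^\C$ goes back to
Heinzner and Huckleberry \cite{HH}; see also \cite[\S 2]{HM} and
\cite[Proposition 2.4]{GM}. Their argument concerns the value $0$ of
the momentum map. It rests on the existence of K\"ahler potentials that
exhaust orbit closures in the semistable set, a property which survives
the addition of a bounded function. The usual way to pass from $0$ to
other values is to take the product with a coadjoint orbit, and for
real groups this requires a study of the $G$-action on that orbit
\cite[\S 7]{HSt}. The proof of Theorem \ref{main} in \cite{BGH} works
instead in a maximal abelian subspace $\lia\subset\liep$. It uses the
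Slice Theorem and the Atiyah--Guillemin--Sternberg theorem to produce
finitely many polytopes that do not depend on $\om$, then a result of
Heinzner and Sch\"utzdeller \cite{HSch} to write $\mup(Y)\cap\lia$ as
a union of some of them, and finally a continuity argument.

The proof given here needs no convexity theorem, slices, exhaustions or
coadjoint orbits. After the $dd^c$-lemma has been used to compare the
two forms, one differentiates a function at a minimum point and applies
Pythagoras' theorem. In geometric terms, when the K\"ahler form is
deformed, a point of $\mup(Y)$ nearest to a given $\alpha\in\liep$
moves orthogonally to the segment joining it to $\alpha$, and this
keeps the distance from $\alpha$ to $\mup(Y)$ constant.

Each ingredient is known. The segment of K\"ahler forms is used in
\cite{BGH}, as is the remark that a component of the momentum map does
not change at the zeros of the corresponding vector field. The
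computation at the minimum point is Kirwan's description of the
critical points of $\|\mu\|^2$ (see \cite[\S 3]{Kirwan}, and \cite{HSS}
for gradient maps), with the origin moved to $\alpha$. Testing a
parameter-dependent minimum on a fixed minimizer is the standard
envelope argument of optimization theory \cite{Danskin}. The
contribution of this note is that together they already give the
theorem.

\section{Background}\label{background}

We keep the conventions of \cite{BGH}. Let $J$ be the complex structure
of $Z$. For $\xi\in\liu^\C$ put
$\xi_Z(z)=\frac{d}{dr}\big|_{r=0}\exp(r\xi)\cdot z$. The action being
holomorphic, we have $(i\xi)_Z=J\xi_Z$. Choose an invariant scalar
product $\langle\ ,\ \rangle$ on $\liu$ and carry it over to $i\liu$ by
multiplication by $i$. A \emph{momentum map} for $\om$ is a smooth
$U$-equivariant map $\mu:Z\to\liu$ whose components
$\mu^\xi=\langle\mu,\xi\rangle$ satisfy $d\mu^\xi=i_{\xi_Z}\om$ for all
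$\xi\in\liu$. Its \emph{gradient map} $\mup:Z\to\liep$ is determined by
\[
  \langle\mup,\beta\rangle=\mu^{-i\beta},\qquad \beta\in\liep .
\]
These definitions give
\begin{equation}\label{grad}
  \langle d\mup(\beta_Z),\beta\rangle
  =\om(-J\beta_Z,\beta_Z)=\om(\beta_Z,J\beta_Z).
\end{equation}
The last term is the squared length of $\beta_Z$ in the K\"ahler
metric, so it vanishes only where $\beta_Z$ does.

The one result quoted in the proof is the $dd^c$-lemma
\cite[Corollary 3.2.10]{Huy}: on a compact K\"ahler manifold every
exact real $(1,1)$-form equals $dd^cf$ for some smooth real function
$f$. Here $d^cf(v)=-2\,df(Jv)$.

\section{Proof of Theorem \ref{main}}

Let $\omt$ be a $U$-invariant K\"ahler form cohomologous to $\om$, and
write $\omt=\om+dd^cf$. After averaging over $U$ we may suppose that
$f$ is invariant. For $t\in[0,1]$ the form
\[
  \om_t:=\om+t\,dd^cf=(1-t)\,\om+t\,\omt
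\]
is again an invariant K\"ahler form. We equip it with the momentum map
used in \cite{HH,BGH}, and include the verification.

\begin{lemma}\label{normal}
  The formula $\mu_t^\xi:=\mu^\xi-t\,d^cf(\xi_Z)$, $\xi\in\liu$,
  defines a momentum map $\mu_t$ for $\om_t$. Its gradient map is
  $\mutp=\mup+t\nu$, where $\nu:Z\to\liep$ is given by
  \begin{equation}\label{nu}
    \langle\nu,\beta\rangle=2\,df(\beta_Z),\qquad\beta\in\liep .
  \end{equation}
\end{lemma}

\begin{proof}
  The $1$-form $d^cf$ is $U$-invariant. Hence $\mu_t$ is equivariant,
  and Cartan's formula gives $d(d^cf(\xi_Z))=-i_{\xi_Z}dd^cf$, so that
  $d\mu_t^\xi=i_{\xi_Z}\om_t$. For $\xi=-i\beta$ we have
  $-d^cf(\xi_Z)=d^cf(J\beta_Z)=2\,df(\beta_Z)$.
\end{proof}

In particular $\tmu:=\mu_1$ is a momentum map for $\omt$. Any other one
has the same differential, so it differs from $\tmu$ by a constant.
Thus Theorem \ref{main} follows from the next statement.

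\begin{teo}\label{precise}
  Every closed $G$-stable set $Y\subset Z$ has the same image under
  $\mup$ and $\tmup$.
\end{teo}

\begin{proof}
  We may assume $Y\neq\emptyset$. Fix $\alpha\in\liep$ and, using that
  $Y$ is compact, set
  \[
    C:=\max_{y\in Y}\|\nu(y)\|^2,\qquad
    h(t):=\min_{y\in Y}\|\mutp(y)-\alpha\|^2\quad(0\le t\le1).
  \]
  Given $t$, let $y\in Y$ be a point where the minimum is attained, and
  put $\beta:=\mutp(y)-\alpha\in\liep$. The curve
  $r\mapsto\exp(r\beta)\cdot y$ stays in $Y$. By minimality and by
  \eqref{grad} applied to $\om_t$,
  \[
    0=\frac{d}{dr}\Big|_{r=0}
    \big\|\mutp(\exp(r\beta)\cdot y)-\alpha\big\|^2
    =2\,\om_t\big(\beta_Z(y),J\beta_Z(y)\big).
  \]
  Therefore $\beta_Z(y)=0$, and \eqref{nu} shows that $\nu(y)$ is
  orthogonal to $\beta$. For every $s\in[0,1]$ we get
  \[
    h(s)\le\|\mu_{s,\liep}(y)-\alpha\|^2
    =\|\beta+(s-t)\nu(y)\|^2\le h(t)+C(s-t)^2 .
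  \]
  Since $s$ and $t$ are arbitrary, $|h(s)-h(t)|\le C(s-t)^2$. So $h$ is
  differentiable with $h'=0$, and $h(0)=h(1)$. Finally, $h(0)=0$ means
  that $\alpha\in\mup(Y)$, while $h(1)=0$ means that
  $\alpha\in\tmup(Y)$.
\end{proof}

\begin{remark}
  The proof of Theorem \ref{precise} uses neither the compatibility of
  $G$ nor the connectedness of $Z$. It applies to any real linear
  subspace $\liep\subset i\liu$ and any closed set $Y$ with
  $\exp(\liep)\cdot Y\subset Y$. If $U$ is semisimple, then $\tmu$ is
  the only momentum map for $\omt$, because the difference of two of
  them is locally constant and equivariant, hence central. In that case
  Theorem \ref{main} holds with no translation, even for disconnected
  $Z$.
\end{remark}

We close by recalling how \cite[\S 3]{BGH} deduces the invariance of
the stratification. Let $X\subset Z$ be closed and $G$-stable, and for
$\beta\in\liep$ put
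\[
  S_\beta(\mu):=\big\{x\in X:\ \beta\text{ is an element of least norm
  in }\mup(\overline{G\cdot x})\big\}.
\]
Then $S_0(\mu)$ is the set of semistable points of $X$. By
\cite[Corollary 7.6]{HSS}, the nonempty sets $S_\beta(\mu)$ are the
strata of the Kirwan stratification of $X$.

\begin{cor}\label{strata}
  We have $S_\beta(\mu)=S_\beta(\tmu)$ for every $\beta\in\liep$.
\end{cor}

\begin{proof}
  Apply Theorem \ref{precise} to $Y=\overline{G\cdot x}$ for each
  $x\in X$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BGH} L.~Biliotti, A.~Ghigi and P.~Heinzner,
  \emph{A remark on the gradient map},
  Doc. Math. \textbf{19} (2014), 1017--1023.

\bibitem{Danskin} J.~M.~Danskin,
  \emph{The theory of max-min, with applications},
  SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{GM} D.~Greb and C.~Miebach,
  \emph{Hamiltonian actions of unipotent groups on compact K\"ahler
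  manifolds},
  \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 10.

\bibitem{HH} P.~Heinzner and A.~Huckleberry,
  \emph{K\"ahlerian potentials and convexity properties of the moment
  map},
  Invent. Math. \textbf{126} (1996), 65--84.

\bibitem{HM} P.~Heinzner and L.~Migliorini,
  \emph{Projectivity of moment map quotients},
  Osaka J. Math. \textbf{38} (2001), 167--184.

\bibitem{HSch} P.~Heinzner and P.~Sch\"utzdeller,
  \emph{Convexity properties of gradient maps},
  Adv. Math. \textbf{225} (2010), 1119--1133.

\bibitem{HSS} P.~Heinzner, G.~W.~Schwarz and H.~St\"otzel,
  \emph{Stratifications with respect to actions of real reductive
  groups},
  Compos. Math. \textbf{144} (2008), 163--185.

\bibitem{HSt} P.~Heinzner and H.~St\"otzel,
  \emph{Semistable points with respect to real forms},
  Math. Ann. \textbf{338} (2007), 1--9; arXiv:math/0511109.

\bibitem{Huy} D.~Huybrechts,
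  \emph{Complex geometry. An introduction},
  Universitext, Springer, Berlin, 2005.

\bibitem{Kirwan} F.~C.~Kirwan,
  \emph{Cohomology of quotients in symplectic and algebraic geometry},
  Mathematical Notes 31, Princeton University Press, Princeton, 1984.

\end{thebibliography}

\end{document}
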